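\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbb E}

\title[Heat kernel extension and Jensen's inequality]
{Heat kernel extension, Jensen's inequality, and vanishing Carleson measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Wei and Matsuzaki that the Beurling--Ahlfors extension by the heat kernel induces a vanishing Carleson measure when the derivative of the boundary map is an ${\rm A}_\infty$-weight with logarithm in VMO. The squared modulus of the complex dilatation is dominated by the defect in Jensen's inequality along the heat flow, and these defects telescope. The same estimate gives the Carleson condition for every ${\rm A}_\infty$-weight, with a bound quadratic in the local mean oscillation.
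\end{abstract}

\maketitle

\section{Introduction}

Every quasisymmetric homeomorphism $f$ of the real line $\mathbb R$ has a quasiconformal extension to the upper half-plane $\mathbb U$, which Beurling and Ahlfors \cite{BA} constructed by averaging $f$ over intervals. Fefferman, Kenig and Pipher \cite{FKP} used Gaussian averages instead. Put $\phi(x)=\pi^{-1/2}e^{-x^2}$ and $\psi=\phi'$, and write $\varphi_t(x)=t^{-1}\varphi(x/t)$ for the dilates of a function $\varphi$. For $f(x)=\int_0^x\omega(y)dy$, their extension is
$$
F=U+iV,\qquad U(x,t)=(f\ast\phi_t)(x),\quad V(x,t)=(f\ast\psi_t)(x).
$$
They showed that if $\omega$ is a Muckenhoupt ${\rm A}_\infty$-weight, then $F$ is quasiconformal and its complex dilatation $\mu_F=\bar\partial F/\partial F$ makes $\frac1t|\mu_F(x,t)|^2dxdt$ a {\it Carleson measure}. This means that
$$
A(I)=\frac{1}{|I|}\int_0^{|I|}\!\!\int_I|\mu_F(x,t)|^2\,\frac{dxdt}{t}
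$$
is bounded over all bounded intervals $I$. The Carleson measure is {\it vanishing} if, in addition, $A(I)\to0$ uniformly as $|I|\to0$.

Let $h_I$ be the mean of a function $h$ over $I$. For $\alpha=\log\omega$ and $\delta>0$, we put
$$
\eta(\delta)=\sup_{|I|\le\delta}\frac{1}{|I|}\int_I|\alpha(x)-\alpha_I|\,dx .
$$
Thus $\alpha$ belongs to {\it BMO} when $\eta$ is bounded, and to {\it VMO} when also $\eta(\delta)\to0$ as $\delta\to0$. For an ${\rm A}_\infty$-weight with $\alpha\in{\rm VMO}(\mathbb R)$, the map $f$ is called {\it strongly symmetric}. Answering a question of Shen \cite{Sh}, Wei and Matsuzaki \cite[Theorem 4.1]{WM} proved that the above Carleson measure is then vanishing.

Their proof has two parts. The boundedness of $A(I)$ is obtained as in \cite{FKP}, from a differential identity for the logarithm of the heat extension of $\omega$ and a change of kernel that handles the second derivative. The vanishing is obtained by the method of Semmes \cite{Se}, from the $L^4$-estimates for the maximal function and the Littlewood--Paley function, together with a separate estimate of the Gaussian tails. Liu and Shen \cite{LS} later used Semmes' method for compactly supported kernels, where it gives a quadratic bound when the BMO norm is small. Asymptotic forms of the Carleson condition of \cite{FKP} for weights were studied by Korey \cite{Ko} and by Bortz, Egert and Saari \cite{BES}. The latter bound the Carleson norm of the first derivative term by a multiple of $\Vert\alpha\Vert_{\rm BMO}$ when this norm is small.

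In this paper, both parts are replaced by the single estimate
$$
A(I)\le C\,\eta(3|I|)^2,
$$
which holds for every ${\rm A}_\infty$-weight and every interval (Theorem \ref{main}). If $H_s$ denotes the heat semigroup and $u_s=H_s\omega$, the Cauchy--Schwarz inequality gives
$$
|\mu_F(\cdot,\sqrt{2s})|^2\le C\,(\log u_{2s}-H_s\log u_s),
$$
treating the first and second derivatives at once. Against the heat kernel, the integral of the right side by $ds/s$ telescopes exactly. No maximal function, square function or change of kernel is needed. From harmonic analysis we use only the classical properties of weights and of BMO recalled at the start of Section 2, and no result of \cite{FKP} or \cite{WM} is assumed.

Several ingredients have precedents. Comparing $\log u_s$ with $\log\omega$ is the idea of \cite{FKP}. Closest to our summation is the work of Gonz\'alez and Nicolau \cite{GN} and its VMO version by Liu, Tao and Wei \cite{LTW}. They consider the logarithm of the ratio between the arithmetic and geometric means of the masses of two adjacent intervals, which telescopes up to error terms; they do not estimate $\mu_F$. The first inequality of Lemma \ref{defect} combines two standard facts on the Hellinger distance (see \cite[Section 6]{St} and \cite[Section 2.4]{Ts}), and the function $G$ in Section 4 is the usual semigroup interpolation (see \cite{BGL}). What we add is the pointwise bound for $\mu_F$ displayed above and its use in an exact telescoping.

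Section 2 contains two lemmas on Gaussian means. In Section 3, we prove the pointwise bound and, for completeness, the quasiconformality of $F$. The main theorem is proved in Section 4.

\section{Gaussian means of ${\rm A}_\infty$-weights}

Throughout the paper, $\omega$ is an ${\rm A}_\infty$-weight on $\mathbb R$ and $\omega(I)=\int_I\omega(x)dx$. We recall three classical facts. First, there are constants $\rho>1$, $p>1$ and $B\ge1$ such that the doubling and reverse H\"older inequalities
\begin{equation}\label{RH}
\omega(2I)\le\rho\,\omega(I),\qquad \big((\omega^p)_I\big)^{1/p}\le B\,\omega_I
\end{equation}
hold for all bounded intervals $I$, where $2I$ is the concentric interval of twice the length \cite{CF}. Second, $\alpha=\log\omega$ is in BMO (see \cite[Chapter VI]{Ga}). Third, by the John--Nirenberg inequality \cite{JN}, for each $1\le q<\infty$ there is a constant $c_q$, depending only on $q$, such that
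\begin{equation}\label{JN}
\left(\frac1{|I|}\int_I|\alpha(x)-\alpha_I|^q dx\right)^{1/q}\le c_q\,\eta(|I|).
\end{equation}
We fix $q$ by $1/p+2/q=1$. The constants $K$, $C$, $C_1$ below depend only on $\rho$, $p$ and $B$.

For a function $h$ of the variable $y\in\mathbb R$, we write
$$
\E h=\int_{\mathbb R}h(y)\phi(y)dy,\qquad \Vert h\Vert_r=(\E|h|^r)^{1/r}.
$$
Note that $\E 1=1$, $\E y=0$ and $\E y^2=1/2$. The first lemma transfers \eqref{RH} and \eqref{JN} to these means.

\begin{lemma}\label{gauss}
There is a constant $K\ge1$ such that, for all $x\in\mathbb R$ and $t>0$, the function $w(y)=\omega(x-ty)$ satisfies
$$
\Vert w\Vert_p\le K\,\E w<\infty,\qquad \Vert\log w-\E\log w\Vert_q\le K\eta(2t).
$$
\end{lemma}

\begin{proof}
Let $J_n=[n,n+1]$ and $b_n=\max_{J_n}\phi$ for $n\in\mathbb Z$. The weight $w$ also satisfies \eqref{RH}. Since $J_{n\pm1}\subset4J_n$, we have $w(J_n)\le\rho^{2|n|}w(J_0)$, and hence
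$$
\E w^p\le B^p\,w(J_0)^p\sum_{n}b_n\rho^{2p|n|}<\infty.
$$
As $w(J_0)\le e\sqrt\pi\,\E w$, the first inequality follows.

Let $a=\log w$. For $L=J_n\cup J_{n+1}$, we have $|a_{J_n}-a_{J_{n+1}}|\le\int_L|a-a_L|dy\le2\eta(2t)$. Thus $|a_{J_n}-a_{J_0}|\le2|n|\eta(2t)$, and \eqref{JN} gives
$$
\E|a-a_{J_0}|^q\le\eta(2t)^q\sum_n b_n(c_q+2|n|)^q.
$$
The series converges, and $\Vert a-\E a\Vert_q\le2\Vert a-a_{J_0}\Vert_q$.
\end{proof}

For a positive function $h$ such that $\E h$ and $\E|\log h|$ are finite, the {\it Jensen defect} is
$$
\Delta(h)=\log\E h-\E\log h\ge0.
$$

\begin{lemma}\label{defect}
Suppose that such a function $h$ satisfies $\Vert h\Vert_p\le K\,\E h$. Then
\begin{equation}\label{lower}
\left|\frac{\E(hk)}{\E h}\right|^2\le2(1+K)\Vert k\Vert_q^2\,\Delta(h)
\end{equation}
for every complex-valued $k$ with $\Vert k\Vert_q<\infty$ and $\E k=0$. Moreover,
\begin{equation}\label{upper}
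\Delta(h)\le2(1+K)\Vert\log h-\E\log h\Vert_q^2.
\end{equation}
\end{lemma}

\begin{proof}
We may normalize $\E h=1$. From $\log h\le2(\sqrt h-1)$ we get $(\sqrt h-1)^2\le h-1-\log h$, so that $\E(\sqrt h-1)^2\le\Delta(h)$. Since $\E k=0$, the Cauchy--Schwarz inequality gives
$$
|\E(hk)|^2=\big|\E\big((\sqrt h-1)(\sqrt h+1)k\big)\big|^2\le2\Delta(h)\,\E\big((1+h)|k|^2\big).
$$
By H\"older's inequality, the last mean is at most $(1+K)\Vert k\Vert_q^2$. This proves \eqref{lower}.

For \eqref{upper}, take $k=\log h-\E\log h$, where we may assume $\Vert k\Vert_q<\infty$. As $h\log h\ge h-1$, we have $\E(hk)=\E(h\log h)+\Delta(h)\ge\Delta(h)$. Hence \eqref{lower} yields $\Delta(h)^2\le2(1+K)\Vert k\Vert_q^2\,\Delta(h)$.
\end{proof}

\section{The complex dilatation of the heat kernel extension}

In this section, we bound $|\mu_F|^2$ by a Jensen defect. Let $H_sh=h\ast\phi_{\sqrt s}$, so that $H_rH_s=H_{r+s}$, and put $u_s=H_s\omega$. Jensen's inequality gives $H_s\alpha\le\log u_s\le u_s$. Consequently, by Lemma \ref{gauss},
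$$
H_r|\log u_s|\le H_{r+s}(|\alpha|+\omega)<\infty,
$$
which justifies every use of the semigroup law for $\log u_s$ below.

By doubling, $f$ grows at most polynomially, so $U$ and $V$ may be differentiated under the integral sign. Fix $t>0$, let $u=u_{t^2}=\omega\ast\phi_t$, and denote $x$-derivatives by primes. The identities $\psi_t=t(\phi_t)'$ and $\partial_t\phi_t=\frac t2(\phi_t)''$ show that $V=tu$ and
\begin{equation}\label{partial}
U_x=u,\qquad U_t=\frac t2u',\qquad V_x=tu',\qquad V_t=u+\frac{t^2}2u''.
\end{equation}
For $w(y)=\omega(x-ty)$, differentiation of the kernel gives
\begin{equation}\label{moments}
u=\E w,\qquad tu'=\E(-2yw),\qquad t^2u''=\E\big((4y^2-2)w\big).
\end{equation}
In particular, $V_t=2\E(y^2w)>0$, and so $|2\partial F|\ge U_x+V_t\ge u$. Since $2\bar\partial F=(U_x-V_t)+i(V_x+U_t)$, we obtain
\begin{equation}\label{mu}
|\mu_F(x,t)|\le\frac{|t^2u''-3itu'|}{2u}.
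\end{equation}

\begin{proposition}\label{pointwise}
There is a constant $C_1$ such that, for all $x\in\mathbb R$ and $s>0$,
$$
|\mu_F(x,\sqrt{2s})|^2\le C_1\big(\log u_{2s}(x)-H_s(\log u_s)(x)\big).
$$
\end{proposition}

\begin{proof}
Let $t=\sqrt{2s}$ and $h(y)=u_s(x-\sqrt s\,y)$. As $u=u_s\ast\phi_{\sqrt s}$, the formulas \eqref{moments} remain valid with $(t,w)$ replaced by $(\sqrt s,h)$. Thus \eqref{mu} reads
$$
|\mu_F(x,t)|\le\frac{|\E(hk)|}{\E h},\qquad k(y)=4y^2-2+3\sqrt2\,iy,
$$
and $\E k=0$. By Jensen's inequality and Lemma \ref{gauss},
$$
\E h^p=H_s(u_s^p)(x)\le H_{2s}(\omega^p)(x)\le\big(Ku_{2s}(x)\big)^p=(K\,\E h)^p.
$$
Therefore \eqref{lower} applies, and $\Delta(h)=\log u_{2s}(x)-H_s(\log u_s)(x)$.
\end{proof}

The next result is due to \cite{FKP}; see also \cite[Theorem 3.3]{WM}. It is not needed for the Carleson estimate, but we include a proof so that the whole assertion about $F$ is established here.

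\begin{theorem}\label{qc}
The map $F$ is a quasiconformal diffeomorphism of $\mathbb U$ onto itself with boundary values $f$.
\end{theorem}

\begin{proof}
With $w$ as in \eqref{moments}, put $g=w/\E w$ and $m_j=\E(y^jg)$. By \eqref{partial} and \eqref{moments},
$$
(U_x,U_t,V_x,V_t)=u\,(1,-m_1,-2m_1,2m_2),
$$
so the Jacobian is $2u^2(m_2-m_1^2)$. Since $\Vert g\Vert_p\le K$, H\"older's inequality gives $m_1^2\le m_2\le K\Vert y\Vert_q^2$. It also shows that the probability measure $g\phi\,dy$ assigns mass at most $K(2d)^{2/q}$ to an interval of length $2d$. Choose $d$ so that this bound equals $1/2$. Then
$$
m_2-m_1^2=\E\big((y-m_1)^2g\big)\ge d^2/2.
$$
Hence the Jacobian is at least $d^2u^2$, while all partial derivatives are at most $Cu$ in absolute value. Thus $F$ is a local diffeomorphism with $\Vert\mu_F\Vert_\infty<1$.

We have $V=tu>0$, and $F(x,t)\to f(x)$ locally uniformly as $t\to0$ by dominated convergence. The above bounds give $|U_t|\le\sqrt{m_2}\,u\le V_t/d$. Integrating this in $t$, and using $\phi\ge1/(e\sqrt\pi)$ on $[-1,1]$, we obtain
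$$
|U-f(x)|\le V/d,\qquad f(x+t)-f(x-t)\le e\sqrt\pi\,V.
$$
By doubling, $f(x)\to\pm\infty$ as $x\to\pm\infty$. So on any set where $F$ is bounded, first $x$ and then $t$ are bounded. As $F$ sends $\mathbb R$ into $\mathbb R$, it follows that $F:\mathbb U\to\mathbb U$ is proper. It is therefore a covering map, and a diffeomorphism because $\mathbb U$ is simply connected.
\end{proof}

\section{Strongly symmetric homeomorphisms and vanishing Carleson measures}

We now integrate Proposition \ref{pointwise} over a Carleson box. The last assertion of the following theorem is \cite[Theorem 4.1]{WM}.

\begin{theorem}\label{main}
Let $\omega$ be an ${\rm A}_\infty$-weight on $\mathbb R$. Then every bounded interval $I$ satisfies
$$
\frac{1}{|I|}\int_0^{|I|}\!\!\int_I|\mu_F(x,t)|^2\,\frac{dxdt}{t}\le C\,\eta(3|I|)^2.
$$
In particular, $\frac1t|\mu_F(x,t)|^2dxdt$ is a Carleson measure on $\mathbb U$, and it is a vanishing Carleson measure if $\log\omega\in{\rm VMO}(\mathbb R)$.
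\end{theorem}

\begin{proof}
Let $I$ have center $x_0$ and length $\ell$. Put $T=2\ell^2$ and
$$
G(s)=H_{T-s}(\log u_s)(x_0)\qquad(0<s<T).
$$
Jensen's inequality, applied to $H_s$ and to $H_{T-s}$, gives
$$
H_T\alpha(x_0)\le G(s)\le\log u_T(x_0).
$$
These two bounds differ by $\Delta(w)$, where $w(y)=\omega(x_0-\sqrt T\,y)$.

For $0<s\le\ell^2/2$, we have $\ell^2\le T-2s\le2\ell^2$. Hence $\phi_{\sqrt{T-2s}}(x_0-x)\ge e^{-1/4}/(\sqrt{2\pi}\,\ell)\ge1/(4\ell)$ for $x\in I$. Proposition \ref{pointwise} and the semigroup law then yield
$$
\frac1\ell\int_I|\mu_F(x,\sqrt{2s})|^2dx\le4H_{T-2s}\big(|\mu_F(\cdot,\sqrt{2s})|^2\big)(x_0)\le4C_1\big(G(2s)-G(s)\big).
$$
For $0<\varepsilon<\ell^2/2$, the integral of the last difference telescopes:
$$
\int_\varepsilon^{\ell^2/2}\big(G(2s)-G(s)\big)\frac{ds}s
=\int_{\ell^2/2}^{\ell^2}G(s)\frac{ds}s-\int_\varepsilon^{2\varepsilon}G(s)\frac{ds}s\le\Delta(w)\log2.
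$$
Substituting $t=\sqrt{2s}$, for which $dt/t=ds/(2s)$, and letting $\varepsilon\to0$, we get $A(I)\le(2C_1\log2)\,\Delta(w)$. Finally, Lemma \ref{gauss} and \eqref{upper} show that
$$
\Delta(w)\le2(1+K)K^2\,\eta(2\sqrt T)^2\le2(1+K)K^2\,\eta(3\ell)^2.
$$
This proves the estimate. The other assertions follow because $\eta\le\Vert\alpha\Vert_{\rm BMO}$, and $\eta(\delta)\to0$ as $\delta\to0$ when $\alpha\in{\rm VMO}(\mathbb R)$.
\end{proof}

\begin{remark}
The exponent $2$ in Theorem \ref{main} cannot be increased. For $\omega(x)=1+\varepsilon\cos x$ with $0<\varepsilon\le1/2$, the constants in \eqref{RH} can be chosen independently of $\varepsilon$, and $\eta=O(\varepsilon)$. Here $u=1+\varepsilon e^{-t^2/4}\cos x$. By \eqref{partial}, $\partial F$ is uniformly bounded and
$$
4\bar\partial F=\varepsilon e^{-t^2/4}(t^2\cos x-3it\sin x).
$$
Hence $A([0,2\pi])\ge c\,\varepsilon^2$ for an absolute constant $c>0$.
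\end{remark}

\end{document}
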